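# Coherence Length of the Two-Dimensional Rashba Bose Gas at Finite Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isotropic spin-orbit coupling removes the Berezinskii-Kosterlitz-Thouless phase from the plane-wave state of a two-dimensional Bose gas. The existing calculation of its correlation function is harmonic and omits vortices, and it gives a stretched exponential along the condensate momentum. We include both free vortices and the anharmonic terms required by rotational symmetry, the latter nonperturbatively. A low-temperature saddle-point analysis then gives a pure exponential decay. We obtain the coherence length in closed form, $\xi\propto n_v^{-2/5}$, where $n_v$ is the vortex density. The wave number of the density matrix is shifted by the universal amount $\tan(\pi/10)/\xi$, and the superfluid response vanishes exponentially on the same length $\xi$.

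---

Spin-orbit coupling (SOC) ties the motion of a particle to its internal state, and it underlies much of the physics of topological materials. Laser dressing has brought it to atomic Bose gases, first along one axis and later in a plane [1–3]. For Rashba coupling the single-particle minima form a ring, and interactions select either a plane-wave (PW) or a striped condensate [4].

The ring makes the two-dimensional PW state very fragile. Jian and Zhai [5] and Liao and Fialko [6] showed that its phase has no stiffness transverse to the condensate momentum, so that the Berezinskii-Kosterlitz-Thouless temperature vanishes. Simulations support this conclusion [7], and recent work reaches it for related condensates [8]. The harmonic theory of Ref. [6] gives correlations $\exp(-c\sqrt{|x|})$ along the momentum and leaves a finite stiffness in that direction.

The phase is elastically equivalent to a smectic, for which two further effects are known. Toner and Nelson [9] showed, within harmonic elasticity, that defects are free at any temperature; a dual sine-Gordon description is given in Ref. [10]. Golubović and Wang [11] mapped the anharmonic smectic without defects onto the Kardar-Parisi-Zhang (KPZ) equation [12]. The Bose gas has both defects and anharmonicity. How does its coherence ultimately decay, and over what distance? To our knowledge this length has not been calculated, either for the gas or for a smectic.

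In this Letter we calculate it, including the numerical coefficient. We first show that the anharmonicity is of order one even for weak interactions. We then sum over vortices by duality and use the exact KPZ equation of state to obtain an effective action. The inverse coherence length is the tension of a complex kink of this action. The derivation is an asymptotic expansion in the vortex density, not a mathematical proof. It assumes that the kink, whose local stability we verify, is the dominant saddle.

With $\hbar=k_B=1$ and atomic mass $1/2$, the Hamiltonian is

$$
H=\int d^2r\Big[\psi^\dagger(-\nabla^2+\lambda\,\boldsymbol\sigma\cdot\hat{\mathbf p}-\mu)\psi+\frac g2(n_\uparrow^2+n_\downarrow^2)+g_{\uparrow\downarrow}n_\uparrow n_\downarrow\Big]. \tag{1}
$$

The ring has radius $\kappa=\lambda/2$, and $\rho$ denotes the total density. We take $g>|g_{\uparrow\downarrow}|$, so that the ground state is a PW in the mean-field regime ($g\ll1$ at fixed $g\rho/\kappa^2$). Low temperature means $\epsilon=T/2\rho\ll1$.

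Write $\psi=\sqrt\rho\,e^{i\theta}(\cos\frac\vartheta2\,e^{-i\varphi/2},-\sin\frac\vartheta2\,e^{i\varphi/2})$. The single-particle energy density is then

$$
(\nabla\sqrt\rho)^2+\rho\Big[(\nabla\theta)^2-\cos\vartheta\,\nabla\theta\cdot\nabla\varphi+\frac{(\nabla\varphi)^2+(\nabla\vartheta)^2}{4}-2\kappa\sin\vartheta\,\mathbf e\cdot\nabla\theta+\kappa\,\mathbf e_\perp\cdot\nabla\vartheta\Big], \tag{2}
$$

where $\mathbf e=(\cos\varphi,\sin\varphi)$ and $\mathbf e_\perp=(-\sin\varphi,\cos\varphi)$. At uniform density and $\vartheta=\pi/2$ it equals $\rho[(\nabla\theta-\kappa\mathbf e)^2+(\nabla\varphi)^2/4]$ up to a constant.

Set $\theta=\kappa x+\tilde\theta$. As will be seen, $\tilde\theta$ varies by order one on the scales $\partial_y\sim\epsilon\kappa$ and $\partial_x\sim\epsilon^2\kappa$. The corresponding frequencies are $O(\epsilon^2)$, far below $T$, so these modes are classical. The spin angle is locked to $\varphi=\partial_y\tilde\theta/\kappa$. The gapped fields $\vartheta-\pi/2$ and $\delta\rho$ couple linearly to quantities of order $\epsilon^3$ and $\epsilon^4$, so eliminating them contributes only at order $\epsilon^6$. Keeping every term of order $\epsilon^4$ gives

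$$
F=\int d^2r\Big[B\Big(\partial_x\tilde\theta+\frac{(\partial_y\tilde\theta)^2}{2\kappa}\Big)^2+\frac{K}{4\kappa^2}(\partial_y^2\tilde\theta)^2\Big], \tag{3}
$$

with $B=K=\rho$. Rotational symmetry fixes this form, so short-wavelength fluctuations only renormalize $B$, $K$ and $\kappa$. We keep $B$ and $K$ general and let $\kappa$ be the actual mean phase gradient. The quadratic part of Eq. (3) is the static action of Ref. [6].

We put $\tilde\theta=-kh$, $x=\ell_xt$ and $y=\ell_ys$, where

$$
k=\sqrt{K/B},\qquad \ell_y=\frac{2kK}{\kappa T},\qquad \ell_x=\frac{\kappa\ell_y^2}{k}. \tag{4}
$$

In terms of $v=\partial_th$ and $u=\partial_sh$,

$$
S=\frac FT=\frac12\int dt\,ds\Big[\big(v-\tfrac12u^2\big)^2+\tfrac14(\partial_su)^2\Big]. \tag{5}
$$

Along the momentum, the density matrix $G=\sum_\sigma\langle\psi_\sigma^\dagger(\mathbf r)\psi_\sigma(0)\rangle$ is proportional to $e^{-i\kappa x}C(t)$, with

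$$
C(t)=\Big\langle\exp\Big[ik\int_0^tv(t',0)\,dt'\Big]\Big\rangle. \tag{6}
$$

Equation (5) contains no parameter, and $k=1$ at weak coupling. The harmonic approximation therefore fails as soon as $C$ has decayed appreciably, however low the temperature.

For single-valued $h$, the integrand of Eq. (5) differs from $(v-\frac12u^2-\frac12\partial_su)^2$ by total derivatives. Thus $e^{-S}$ is the path weight of the stationary KPZ equation, $\partial_th=\frac12\partial_s^2h+\frac12(\partial_sh)^2$ plus unit white noise [11]. The mean drift has been absorbed in $\kappa$.

Vortices of charge $q_i=\pm1$ make $h$ multivalued:

$$
\frac{k}{2\pi}(\partial_tu-\partial_sv)=\sum_iq_i\,\delta(t-t_i)\,\delta(s-s_i). \tag{7}
$$

Their energy $E_v$ is finite in the anharmonic theory as well [13]. To see this, take $h=(\pi/k)\,\mathrm{sgn}(t)\,f(s/\sqrt{|t|})$, with $f$ rising smoothly from 0 to 1 on $[-1,1]$. The integrand of Eq. (5) is $O(t^{-2})$ for $|s|<\sqrt{|t|}$ and zero elsewhere, so it is integrable outside the core.

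Free vortices thus have a density $n_v\propto e^{-E_v/T}$, counting both signs. We take unit charges to be the cheapest and absorb tightly bound pairs into $B$, $K$ and $\kappa$. Our expansion parameter is

$$
z=n_v\ell_x\ell_y ,
$$

which vanishes exponentially as $T\to0$.

We impose Eq. (7) with a multiplier $i\chi$ and sum over vortices with bare fugacity $z_0/2$ for each sign. After an integration by parts,

$$
Z=\int\mathcal D[\chi,v,u]\,\exp\Big\{-S-\int(pv+ju)+z_0\int\cos\chi\Big\}, \tag{8}
$$

$$
p=\frac{\nu}{2\pi}\partial_s\chi,\qquad j=-\frac{\nu}{2\pi}\partial_t\chi,\qquad \nu=-ik. \tag{9}
$$

The insertion in Eq. (6) adds $2\pi\delta(s)$ to $\partial_s\chi$ for $0<t'<t$. Hence $C=Z_1/Z_0$, where in $Z_1$ the angle $\chi$ advances by $2\pi$ across the segment joining the two points. Equivalently, a total stress $\int p\,ds=\nu$ is transmitted between them. This transformation is exact and does not require $S$ to be quadratic.

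Next we need the response of the vortex-free medium to a uniform stress. On a ring of circumference $W$, define $\Lambda$ by $\langle e^{-\nu[h(t)-h(0)]}\rangle\sim e^{tW\Lambda}$, and let $p=\nu/W$. The Bethe ansatz solution of Derrida and Lebowitz [14], in the normalization of Brunet and Derrida [Eqs. (6)–(8) of Ref. 15], gives for large $W$

$$
\sqrt{2\pi}\,W^{3/2}p=Q'(\zeta),\qquad 2\sqrt{2\pi}\,W^{5/2}\Lambda=Q(\zeta),\qquad Q=-\mathrm{Li}_{5/2}(-e^\zeta). \tag{10}
$$

Here $Q$ is a Fermi-Dirac integral. Rotating its integration contour to pass through $\zeta$ shows that $Q\simeq8\zeta^{5/2}/(15\sqrt\pi)$ for large $|\zeta|$ with $|\arg\zeta|<\pi/2$. Then $\zeta=(3\pi p)^{2/3}W/2$, and

$$
\Lambda(p)=Ap^{5/3},\qquad A=\frac{(3\pi)^{2/3}}{10},\qquad|\arg p|<\frac{3\pi}{4}. \tag{11}
$$

This replaces the harmonic law $\Lambda=p^2/2$ at small stress. Finite-size corrections are governed by $\zeta$, so the stress sets a length $|p|^{-2/3}$ along $s$. By KPZ scaling, the corresponding length along $t$ is $|p|^{-1}$.

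Since our stress is complex, we check for level crossings. Excited levels of the transfer operator follow by adding to $Q$ real multiples of $(2\pi ia-\zeta)^{3/2}$, with half-integer $a$ [16]. At fixed $p$, an addition $\delta Q$ changes $Q$ by $\delta Q-\frac23\zeta\,\delta Q'$ to first order. This is a real multiple of $a(\zeta-2\pi ia)^{1/2}$, whose real part keeps its sign for $\mathrm{Re}\,\zeta>0$. No level with a fixed number of excitations therefore overtakes the leading one as $p$ is rotated from the positive axis through the sector in Eq. (11).

The dependence on $j$ follows from rotational symmetry, which acts as $h(t,s)\to h(t,s+bt)+bs+b^2t/2$. At mean tilt $b$ the exponent per unit area is $\Lambda(p)-pb^2/2-jb$. Its stationary value, at $b=-j/p$, is $\Lambda(p)+j^2/2p$.

We now divide the plane into cells that are large compared with the two stress lengths, and split $\chi$ into a slow part and an intracell part $\delta\chi$. At $z_0=0$, integration over $\delta\chi$ makes each cell a vortex-free medium under uniform $p$ and $j$. The first cumulant of the vortex term is $z\cos\chi$, since $z_0\langle e^{i\delta\chi}\rangle$ is the density of isolated vortices. Subtracting the value at $\chi=0$, we obtain $C\sim e^{-\mathcal A}$ with

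$$
\mathcal A=\int dt'\,ds\Big[z(1-\cos\chi)-Ap^{5/3}-\frac{j^2}{2p}\Big]. \tag{12}
$$

The neglected terms are estimated below. For $z=0$ and real $\nu$, Eq. (12) is a variational principle of the kind used for slowed-down exclusion processes [17].

It is convenient to use $m=\chi/2\pi\in[0,1]$ as a coordinate and $s(m,t')$ as the field. With $w=\partial_ms$ we have $p=\nu/w$ and $j=p\dot s$, so that

$$
\mathcal A=\int_0^tdt'\int_0^1dm\Big[2zw\sin^2\pi m-A\nu^{5/3}w^{-2/3}-\frac\nu2\dot s^2\Big]. \tag{13}
$$

The saddle-point equation is

$$
\nu\ddot s=\partial_m\Big[\tfrac23Ap^{5/3}+2z\sin^2\pi m\Big], \tag{14}
$$

with $s=0$ at $t'=0$ and $t'=t$.

This action can be tested against an independent exact result. For $z=0$ and real $\nu>0$, Eq. (14) is solved by

$$
p=\frac{8\nu}{3\pi R}\Big(1-\frac{s^2}{R^2}\Big)^{3/2},\qquad \ddot R=-\tfrac43\nu^{2/3}R^{-5/3}.
$$

The solution with $R=0$ at both ends is $R=R_0\sin^3\gamma$, $dt'=\frac32\nu^{-1/3}R_0^{4/3}\sin^3\gamma\,d\gamma$, for $0\le\gamma\le\pi$. It has $t=2\nu^{-1/3}R_0^{4/3}$ and gives

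$$
\ln\langle e^{-\nu\Delta h}\rangle=\int_0^tdt'\Big[\frac{\nu\dot R^2}{12}+\frac{\nu^{5/3}}{3R^{2/3}}\Big]=\frac{2\sqrt2}{3}\,\nu^{3/2}t^{1/2}. \tag{15}
$$

On the infinite line, the KPZ height has the lower tail $P(\Delta h<-D)\sim e^{-D^3/6t}$ for $t^{1/3}\ll D\ll t$. This leading form is shared by the droplet solution [18] and the stationary limit law [19]. Maximizing $\nu D-D^3/6t$ reproduces Eq. (15), including its coefficient.

We return to $\nu=-ik$ and $z>0$. Rescaling $s$ by $z^{-3/5}$ and $t$ by $z^{-4/5}$ removes $z$ from Eq. (13), apart from an overall factor $z^{-2/5}$. This large factor controls the saddle-point expansion. For $t\ll z^{-4/5}$ vortices are unimportant, and $\mathcal A\propto\sqrt t$ as in Eq. (15). For $t\gg z^{-4/5}$ they stop the stress from spreading. The profile is then a static kink except near the endpoints, and $\mathcal A\simeq\tau t$.

For a static profile the bracket in Eq. (14) is constant. It vanishes far from the kink, so $Ap^{5/3}=-3z\sin^2\pi m$. The sector in Eq. (11) contains two roots, $\arg p=\pm3\pi/5$. Only the negative one has $\mathrm{Re}\,w>0$, as the direction of the winding requires. Hence

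$$
w=\frac{w_0\,e^{i\pi/10}}{\sin^{6/5}\pi m},\qquad w_0=k\Big(\frac{A}{3z}\Big)^{3/5}. \tag{16}
$$

The integrand of Eq. (13) becomes $5zw\sin^2\pi m$. Using $\int_0^1\sin^{4/5}\pi m\,dm=\Gamma(9/10)/[\sqrt\pi\,\Gamma(7/5)]$, we find the tension

$$
\tau=\frac{\Gamma(9/10)}{6\sqrt\pi\,\Gamma(7/5)}\,k\,(90\pi z)^{2/5}e^{i\pi/10}\approx1.083\,k\,z^{2/5}e^{i\pi/10}. \tag{17}
$$

Equation (16) describes the kink along a rotated line in the complex $s$ plane. We must show that it continues to real $s$ without meeting a singularity or leaving the sector in Eq. (11). Write

$$
s=w_0e^{i\pi/10}\eta(m),\qquad \eta(m)=\int_{1/2}^m\frac{dm'}{\sin^{6/5}\pi m'}. \tag{18}
$$

This is a Schwarz-Christoffel map of the half-strip $\frac12<\mathrm{Re}\,m<1$, $\mathrm{Im}\,m<0$. The real side maps to the positive real axis. The side $\mathrm{Re}\,m=\frac12$ maps to a finite segment $[0,-i\eta_0]$. On the side $\mathrm{Re}\,m=1$ we have $\arg\sin\pi m=\pi/2$, so its image is the ray $-i\eta_0+e^{-i\pi/10}\mathbb R_+$.

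Real $s>0$ corresponds to the ray $\arg\eta=-\pi/10$, which lies inside this polygon. The kink is therefore regular there, and $1-m\propto s^{-5}$ at infinity. In the half-strip $0<\arg\sin\pi m<\pi/2$, which gives

$$
-3\pi/5\le\arg p\le0 .
$$

This range lies within the allowed sector. The half $s<0$ follows from $m\to1-m$, and Cauchy's theorem shows that the action along real $s$ is again Eq. (17).

Small deformations $\delta s$ of the kink have the action

$$
\delta^2\mathcal A=\int dt'\,dm\Big[\frac{ik}{2}\,\delta\dot s^{\,2}+\frac{5z}{3w_0}e^{-i\pi/10}\sin^{16/5}(\pi m)\,(\partial_m\delta s)^2\Big]. \tag{19}
$$

On the contour $\delta s\in e^{-i\pi/10}\mathbb R$ the two terms have phases $\pm3\pi/10$. Both real parts are positive, so the saddle is stable apart from its translation mode. The mode frequencies are of order $z^{4/5}$, which corrects $\tau$ by a relative amount $O(z^{2/5})$.

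It remains to check the steps leading to Eq. (12). In the kink $|p|\sim z^{3/5}$, so the stress lengths are $z^{-2/5}$ along $s$ and $z^{-3/5}$ along $t$. The saddle varies on the scales $z^{-3/5}$ and $z^{-4/5}$. Each ratio is $z^{1/5}\ll1$, so cells of the required size exist. In the tails $|p|\sim z^{3/5}(w_0/s)^6$, and the local description fails only for $|s|\gtrsim z^{-2/3}$. That region contributes $O(z)$ to $\tau$.

The second vortex cumulant involves $z^2\int(e^{\mp V}-1)$, where $V\simeq\langle\delta\chi\,\delta\chi\rangle$ is the interaction between two vortices. The term linear in $V$ integrates to zero, because $\delta\chi$ has no slow component. Since $\chi$ is conjugate to the circulation of $h$, we have $V\sim(\delta h)^{-2}$ on each scale. This falls to $z^{2/5}$ at the stress length and varies only logarithmically beyond it. A cell has area below $z^{-7/5}$, so the relative correction $z\int V^2$ is at most of order $z^{2/5}$, up to logarithms. All these corrections to Eq. (17) vanish as $T\to0$.

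Finally we restore rotational symmetry. The kink follows the local direction of the momentum. At the longest scales this direction has nematic elasticity [9], so aligning it with $\mathbf r$ costs a free energy that grows at most logarithmically with $r$. The parallel and antiparallel orientations give complex-conjugate contributions. Up to a non-exponential prefactor,

$$
G(r)\sim e^{-r/\xi}\cos\Big[\Big(\kappa+\frac{\tan(\pi/10)}{\xi}\Big)r+\text{const}\Big], \tag{20}
$$

$$
\frac1\xi=\frac{\Gamma(9/10)\cos(\pi/10)}{6\sqrt\pi\,\Gamma(7/5)}\,\frac{k}{\ell_x}\,\big(90\pi\,n_v\ell_x\ell_y\big)^{2/5}. \tag{21}
$$

These two equations are our main result. For the weakly interacting gas, $B=K=\rho$, and they give

$$
\frac1\xi\approx0.515\,\lambda\Big(\frac{n_vT^2}{\lambda^2\rho^2}\Big)^{2/5},\qquad \lim_{T\to0}T\ln\xi=\frac25E_v. \tag{22}
$$

The vortex core enters only through the measurable density $n_v$.

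The same tension controls the superfluid response. On a torus of side $L$, a phase twist couples only to those sectors of Eq. (8) in which a kink wraps the torus. Their relative weight is $e^{-L/\xi}$ up to non-exponential factors. The stiffness therefore vanishes exponentially in every direction, including the one in which the action of Ref. [6] leaves it finite.

The exponent $2/5$ has a simple origin. Confining the stress to a width $W$ costs $W^{-2/3}$ per unit length, while vortices within that width cost $zW$. The two balance at $W\sim z^{-3/5}$. Both ingredients are needed. With the harmonic law $\Lambda=p^2/2$, the same calculation gives the real sine-Gordon tension $4k\sqrt z/\pi$, so that $\xi\propto n_v^{-1/2}$ with no shift of the wave number. The familiar length of a smectic domain containing one defect is $n_v^{-2/3}$ [9], or $n_v^{-3/5}$ with KPZ exponents. Each of these exceeds Eq. (21) by a factor exponentially large in $1/T$.

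*Summary.*— We have derived the asymptotic coherence of the two-dimensional Rashba Bose gas in its PW regime, with vortices and anharmonic phase fluctuations treated together. The stretched exponential ends at $x\sim\ell_xz^{-4/5}$. Beyond that distance the density matrix decays exponentially, with the length in Eq. (21) and a universal shift of its wave number. We have checked the effective action against the exact KPZ tail and shown that its kink is regular and locally stable, but we have not rigorously excluded other saddles. Since $\ln|C|\sim-z^{-2/5}$ at the crossover, a test is most practical at moderately small $z$. Only Eqs. (3) and (7) enter the calculation, so the result also applies to translational order in two-dimensional smectics.

---

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] Z. Wu *et al.*, Science **354**, 83 (2016).

[3] H. Zhai, Rep. Prog. Phys. **78**, 026001 (2015).

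[4] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

[5] C.-M. Jian and H. Zhai, Phys. Rev. B **84**, 060508 (2011).

[6] R. Liao and O. Fialko, arXiv:1401.0575; R. Liao, Z.-G. Huang, X.-M. Lin, and O. Fialko, Phys. Rev. A **89**, 063614 (2014).

[7] E. Kawasaki and M. Holzmann, arXiv:1701.05002.

[8] L. Maisel Licerán, S. H. Boeve, and H. T. C. Stoof, arXiv:2602.18194; G. R. Frazier and E. Berg, arXiv:2609.20932.

[9] J. Toner and D. R. Nelson, Phys. Rev. B **23**, 316 (1981).

[10] Z. Zhai and L. Radzihovsky, arXiv:2012.02208.

[11] L. Golubović and Z.-G. Wang, Phys. Rev. Lett. **69**, 2535 (1992); Phys. Rev. E **49**, 2567 (1994).

[12] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[13] E. A. Brener and V. I. Marchenko, Phys. Rev. E **59**, R4752 (1999).

[14] B. Derrida and J. L. Lebowitz, Phys. Rev. Lett. **80**, 209 (1998).

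[15] É. Brunet and B. Derrida, Phys. Rev. E **61**, 6789 (2000).

[16] S. Prolhac, J. Phys. A **47**, 375001 (2014); Phys. Rev. Lett. **116**, 090601 (2016).

[17] S. Olla and L.-C. Tsai, arXiv:1708.07052; J. de Gier, R. Kenyon, and S. S. Watson, Commun. Math. Phys. **385**, 793 (2021).

[18] I. Corwin and P. Ghosal, Duke Math. J. **169**, 1329 (2020).

[19] J. Baik and E. M. Rains, J. Stat. Phys. **100**, 523 (2000); A. Borodin, I. Corwin, P. Ferrari, and B. Vető, Math. Phys. Anal. Geom. **18**, 20 (2015).
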